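\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SE}{S_{\mathrm{E}}}
\newcommand{\wnb}{w_{\mathrm{nb}}}
\newcommand{\wrf}{w_{\mathrm{ref}}}

\begin{document}

\title{\textbf{The no-boundary measure on run-away directions}\\ \large{\textsf{Critical slopes and applications to moduli stabilization}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the no-boundary measure for potentials that decay like $e^{-C\phi}$, without a slow-roll approximation. Numerical work had indicated that classical histories disappear above $C\simeq4$ (with $G=1$). We prove that classical run-away histories exist for every $C<4\sqrt{\pi}\simeq7.09$, and that this bound is sharp. At $C=\sqrt{16\pi/3}\simeq4.09$ the real part of their action changes sign, and the Hartle--Hawking enhancement of small potentials turns into a suppression. This is the first of infinitely many sign changes, which accumulate at $4\sqrt{\pi}$.

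The existence and sign results hold for sums of exponentials with polynomial coefficients. For $n\ge2$ extra dimensions with fluxes and a positive cosmological constant, the weight of these histories is integrable at large volume exactly when $n\equiv1,2\pmod 4$. This includes the six-dimensional Einstein--Maxwell model.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Run-away directions in flux compactification}

\paragraph{Moduli stabilization problem}

The potential of a modulus typically has the form
\begin{equation}\label{eq:V}
V(\phi)=\sum_{j}f_j(\phi)\,e^{-c_j\phi},\qquad 0<c\equiv c_1<c_2<\cdots,
\end{equation}
where the sum is finite, the $f_j$ are real polynomials, and $f_1$ has a positive leading coefficient. We set $8\pi G=1$, so the slope in units $G=1$ is $C=\sqrt{8\pi}\,c$.

A theory of initial conditions should keep the universe from being created far out on the tail of \eqref{eq:V}. The slow-roll weight $\exp(24\pi^2/V)$ of the no-boundary state \cite{HH,HHH} does the opposite. Hwang, Lee, Sahlmann and Yeom \cite{HLSY} searched numerically for complex instantons of a single exponential and found no classical histories for $C\gtrsim4$. They proposed this inequality as the condition for stabilization, and applied it to the six-dimensional Einstein--Maxwell (HBSV) model \cite{HBSV}, where $C=\sqrt{8\pi}$.

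\paragraph{Earlier work}

The single exponential is exactly soluble for $c^2=2/3$ \cite{GHM,Page,JLM}. For general $c$, Page \cite{Page} reduced it to a first-order equation, expressed the action through boundary values, and pointed out that there are generically infinitely many complex branches. Lehners \cite{Lehners} constructed instantons numerically for $c=1/3$ and derived, by a scaling argument, the rate of classicalization for $c^2<2$. That argument takes the existence of the instantons as given and leaves the sign of their weight open. For small slopes there are perturbative results \cite{Lyons,slow}.

The closest work is that of Cotler, Dhivakar, Harvey, Ivo and Jensen \cite{CDHIJ}, on pure de Sitter gravity with boundary $S^p\times S^q$, $p,q\ge2$, at large radius of $S^q$. Computing case by case up to eleven dimensions, they found a growing weight exactly for $q\equiv0,3\pmod4$. Their cases $p=3$, $2\le q\le7$ correspond to six values of $c$. The associated anti de Sitter solitons were constructed numerically in \cite{KKR}.

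\paragraph{Purpose of this paper}

We answer three questions analytically.
\begin{description}
\item[Existence:] For which slopes are there classical run-away histories? They exist for all $c^2<2$, well beyond the threshold reported in \cite{HLSY}.
\item[Probability:] Are they enhanced or suppressed? The exponent is proportional to the sine of an explicit angle plus a phase, and we prove that the phase lies in $[0,\pi/2)$ for every slope. Hence there are infinitely many critical slopes.
\item[Stabilization:] Does this survive the subleading terms in \eqref{eq:V}? It does. In particular, the pattern observed in \cite{CDHIJ} holds for $p=3$ and every $q\ge2$, with or without fluxes.
\end{description}

\subsection{Review of the no-boundary measure}

\paragraph{Steepest descent approximation}

As in \cite{HLSY}, we use the metric $d\eta^2+a^2d\Omega_3^2$ and approximate the wave function by terms $e^{-\SE(b,\chi)}$, where
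\begin{equation}
\SE=2\pi^2\int d\eta\left[-3a\,a_\eta^2-3a+\tfrac12a^3\phi_\eta^2+a^3V\right]
\end{equation}
is evaluated on a complex solution, or \emph{fuzzy instanton}. The solution starts with $a=0$, $a_\eta=1$, $\phi_\eta=0$, $\phi=\phi_0\in\mathbb{C}$, and ends at real values $a=b$, $\phi=\chi$. Define
\[
\epsilon=\frac{c^2}{2},\qquad x=a_\eta,\qquad z=\frac{a\phi_\eta}{c},\qquad U=a^2V,\qquad \lambda=-\frac{V_\phi}{cV}-1 .
\]
With a prime for $a\,d/d\eta$, the field equations are
\begin{equation}\label{eq:eom}
x'=x^2-1-\epsilon z^2,\qquad z'=-2xz-(1+\lambda)U,\qquad U=3(1-x^2)+\epsilon z^2 .
\end{equation}

\paragraph{Classicality condition}

The Hamilton--Jacobi relations are $\partial\SE/\partial\log b=-12\pi^2b^2x$ and $\partial\SE/\partial\chi=2\pi^2b^2cz$. A \emph{history} is an integral curve of the gradient of $\im\SE$ in minisuperspace \cite{HHH}:
\begin{equation}\label{eq:hist}
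\frac{d\chi}{d\log b}=c\hat Z,\qquad \hat Z\equiv\frac{\im z}{\im x}.
\end{equation}
Since $U$ is real on the boundary, the constraint in \eqref{eq:eom} gives
\begin{equation}\label{eq:real}
3\re x=\epsilon\hat Z\re z .
\end{equation}
It follows that $\re\SE$ is exactly constant along a history. The weight of the history is $e^{-2\re\SE}$. We call it a \emph{classical run-away history} if $b,\chi\to\infty$ and the classicality ratios $\re x/\im x$ and $\re z/\im z$ tend to zero.

\paragraph{Choice of contour}

We let $U$ run from $0$ along the negative real axis until $|U|$ is large, and then along a half circle to the positive axis. The two half circles give complex conjugate instantons, and we take the one on which $\arg U$ decreases. For constant $V$ this is the familiar representation of the Hartle--Hawking saddle by a hyperbolic geometry \cite{holo,CDHIJ}. We call the resulting instantons the \emph{principal branch}. All weights below refer to this branch.

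\section{Fuzzy instantons for run-away potentials}

\subsection{Definitions and results}

We use the abbreviations
\[
\nu=\frac{1+\epsilon}{2(1-\epsilon)},\qquad \gamma=\frac{3\epsilon-1}{4},\qquad r=\frac{1-\epsilon}{\epsilon},\qquad \beta=\frac{\pi c}{2-c^2}.
\]

\begin{theorem}
Let $V$ have the form \eqref{eq:V}.
\begin{enumerate}
\item[(a)] If $\epsilon<1$, the principal branch contains a one-parameter family of classical run-away histories. Along each of them $\phi_0$ tends to a limit $\phi_*$, and $\re\phi_*$ takes all sufficiently large values. As $\re\phi_*\to\infty$,
\begin{equation}\label{eq:main}
\im\phi_*=\beta+o(1),\qquad -2\re\SE=\frac{24\pi^2\,[\kappa(\epsilon)+o(1)]}{|V(\phi_*)|}.
\end{equation}
For a single exponential the $o(1)$ terms are absent.
\item[(b)] The coefficient depends only on $\epsilon$ and has the form
\begin{equation}\label{eq:kappa}
\kappa=\mathcal{A}\,\sin\pi(\nu+\vartheta),\qquad \mathcal{A}>0,
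\end{equation}
where $\vartheta=0$ for $\epsilon\le1/3$ and $0<\vartheta<1/2$ for $1/3<\epsilon<1$.
\item[(c)] For a single exponential with $\epsilon\ge1$, no real closed universe expands forever.
\end{enumerate}
\end{theorem}

The slope at which $\nu=(n+1)/2$ is $C_n=4\sqrt{\pi n/(n+2)}$. By (b), $\kappa$ is positive for $C<C_1$, zero at $C_1$, and negative on $(C_1,C_2]$. For every $k\ge2$ it has the sign $(-1)^k$ on $[C_{2k-1},C_{2k}]$. With rounded endpoints, the list begins:
\begin{center}
\begin{tabular}{c|ccccc}
$C$ & $(0,4.09)$ & $4.09$ & $(4.09,5.01]$ & $[5.49,5.79]$ & $[5.99,6.14]$\\\hline
$\kappa$ & $+$ & $0$ & $-$ & $+$ & $-$
\end{tabular}
\end{center}

The difficulty is that $\re\SE$ enters the late-time expansion at an order that diverges as $\epsilon\to1$. We avoid that expansion by comparing the instanton with a solution that is exactly real in the Lorentzian region.

We use the Briot--Bouquet theorem \cite{Hille}. Suppose that $F$ is holomorphic near $(0,y_0)$, that $F(0,y_0)=0$, and that $F_y(0,y_0)$ is not a positive integer. Then $\tau\,dy/d\tau=F(\tau,y)$ has a unique holomorphic solution with $y(0)=y_0$, and it depends analytically on parameters.

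In Sections~\ref{sec:nb}--\ref{sec:phase} the potential is a single exponential, so $\lambda=0$, and $0<\epsilon<1$. The symbol $\delta$ in an exponent denotes some positive constant.

\subsection{\label{sec:nb}The no-boundary solution}

Put $u=x-z$, $t=u^2$ and $w=xu-1$. Equations~\eqref{eq:eom} give $u'=-2w$ and $uw'=1-t-w^2-\epsilon(w+1-t)^2$. Therefore
\begin{equation}\label{eq:abel}
4tw\frac{dw}{dt}=(1+\epsilon)w^2+2\epsilon(1-t)w-\epsilon(1-t)(t+r),
\end{equation}
and the constraint becomes
\begin{equation}\label{eq:Ut}
tU=3t-3(1+w)^2+\epsilon(1+w-t)^2 .
\end{equation}
The regular solution has $x=1-U/6+O(U^2)$ and $z=-U/4+O(U^2)$, hence $t=1+U/6+O(U^2)$ and $w=-U/12+O(U^2)$. We denote it by $\wnb(t)$ and write
\[
\wnb=\frac{1-t}{2h},\qquad s=\frac{1-t}{t},\qquad L=1+(1-\epsilon)s .
\]
Then \eqref{eq:abel} reads
\begin{equation}\label{eq:h}
\frac{s(1+s)}{h}\frac{dh}{ds}=1+\frac{1+\epsilon}{4}s+\epsilon sh-Lh^2
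=1-h^2-s\,\frac{(2h+1)(h-\nu)}{2\nu+1},
\end{equation}
with $h=1+\gamma s+O(s^2)$.

\begin{lemma}\label{lem:h}
If $\epsilon=1/3$, then $h\equiv1$. Otherwise $h$ exists for $0<t<1$, lies strictly between $1$ and $\nu$, and satisfies $h=\nu+O(t^\delta)$. If $\epsilon>1/3$, it also exists for all $t>1$, with $0<h<1$.
\end{lemma}

\begin{proof}
The first statement is immediate. For $s>0$, the right side of \eqref{eq:h} has the sign of $\nu-1$ at $h=1$ and the opposite sign at $h=\nu$. So $h$ stays in the interval between them. There $d(h-\nu)/d\log s=-k(s)(h-\nu)+O(1/s)$, with $k$ bounded below by a positive constant at large $s$. This gives the power decay. For $-1<s<0$ and $\gamma>0$, the right side equals $3\gamma s<0$ at $h=1$, so $h$ cannot return to $1$ as $s$ decreases. It cannot reach the solution $h\equiv0$ either.
\end{proof}

Thus $\wnb\to w_0\equiv1/(2\nu)$ and, by \eqref{eq:Ut}, $U\to-\infty$ as $t\to0^+$. Equation~\eqref{eq:abel} expresses $t\,dw/dt$ as a holomorphic function of $(t,w)$ that vanishes at $(0,w_0)$. Gronwall's inequality on circular arcs therefore continues $\wnb$ to $|\arg t|\le2\pi$ for small $|t|$, with $\wnb=w_0+O(|t|^\delta)$. The principal branch ends near $\arg t=\pi$.

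We will also need an upper bound on $h$.

\begin{lemma}\label{lem:barrier}
For $1/3<\epsilon<1$ and all $s>-1$, we have $h\le\bar h\equiv1+\gamma s+\gamma^2s^2/(3L)$.
\end{lemma}

\begin{proof}
Here $0<\gamma<1/2$ and $\gamma(1-\epsilon)\le1/12$. Write $\bar h=h_1+h_2$ with $h_1=1+\gamma s$, and let
\[
\mathcal{S}=\frac{s(1+s)}{\bar h}\frac{d\bar h}{ds}+L\bar h^2-\epsilon s\bar h-1-\frac{1+\epsilon}{4}s .
\]
Since $s\,d\log(h_2/h_1)/ds=1/L+1/h_1>0$, the first term is at least $\gamma s(1+s)/h_1=\gamma s+\gamma(1-\gamma)s^2/h_1$. The remaining terms equal
\[
-\gamma s+\gamma(1-3\gamma)s^2+\gamma^2s^2(L-1)+\frac{\gamma^2s^2}{3}\left[2-\frac{L-1}{2}+\frac{\epsilon(1-\epsilon)s^2}{L}+h_2\right].
\]
Dropping one nonnegative term, we obtain
\[
\frac{\mathcal{S}}{\gamma s^2}\ge\frac{1-\gamma}{1+\gamma s}+\left(1-\frac{7\gamma}{3}\right)+\frac{5\gamma}{6}(L-1)+\frac{\gamma^3s^2}{9L}.
\]
The second term exceeds $-1/6$, and the sum is positive in each of three cases.
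\begin{itemize}
\item For $-1<s\le0$, the first term exceeds $1/2$ and the third is at least $-5/72$.
\item For $0\le s\le4$, the first term exceeds $1/6$.
\item For $s\ge4$, the inequality $1/L\ge2-L$ shows that the last two terms add up to at least $16\gamma^3/9$. The function $1-7\gamma/3+16\gamma^3/9$ decreases on $[0,1/2]$ to the value $1/18$.
\end{itemize}
Near $s=0$ we have $\bar h-h=\alpha s^2+O(s^3)$ and $\mathcal{S}=4\alpha s^2+O(s^3)$, so $\alpha>0$. At a first contact point on either side of $0$ we would have $s\,d(\bar h-h)/ds\le0$. By \eqref{eq:h}, this contradicts $\mathcal{S}>0$.
\end{proof}

\subsection{\label{sec:ref}A real reference solution}

Real solutions of \eqref{eq:abel} with $t<0$ describe real Lorentzian universes. For $\epsilon>1/3$ we use one that passes through the singular point $(t,w)=(-r,0)$. Put
\[
\wrf=\frac{t+r}{2H},\qquad \zeta=\log(t+r)-\epsilon\log(-t),\qquad K=\frac{d\log t}{d\zeta}=\frac{t+r}{(1-\epsilon)(t-1)} .
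\]
Equation~\eqref{eq:abel} becomes
\begin{equation}\label{eq:H}
\frac{dH}{H}=\gamma\,\frac{dt}{t}+\left[1-\frac{H(H-1)}{r}\right]d\zeta .
\end{equation}
As an equation in $t$, it is singular only at $-r$, $0$ and $\infty$. At these points the positive roots of $H(H-1)=r(1+\gamma K)$ are, respectively,
\[
H_r=\frac{1+\sqrt{1+4r}}{2},\qquad H_0=1+\frac r2,\qquad H_\infty=\frac{1+\sqrt{3/\epsilon}}{2}.
\]
Let $H$ be the Briot--Bouquet solution with $H(-r)=H_r$. The next lemma is the main step.

\begin{lemma}\label{lem:H}
Let $1/3<\epsilon<1$. Then $H$ continues analytically to all $t\ne0$ in the closed upper half plane, with $\re H>1/2$ and $\im H\le0$. It is real for $t<0$. Uniformly in $\arg t$, $H=H_0+O(|t|^\delta)$ at the origin and $H=H_\infty+O(|t|^{-\delta})$ at infinity.
\end{lemma}

\begin{proof}
The Schwarz--Christoffel map $\zeta$ sends the upper half plane onto the strip $0<\im\zeta<\pi$, slit along $\im\zeta=\epsilon\pi$ from $\zeta(1)$ to $+\infty$. The left end is $t=-r$. The two channels on the right end at $t=0$ and $t=\infty$. By a \emph{path} we mean the preimage of a horizontal line, traversed from left to right, including the edges of the strip and both sides of the slit. Because $\im K\le0$, the angle $\theta=\pi-\arg t$ is nondecreasing along each path. It starts at $0$ and is at most $\pi$.

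We replace $\gamma$ in \eqref{eq:H} by a parameter $g\in[0,\gamma]$ and argue by continuity in $g$.

\emph{Step 1: the channels.} In either channel, let $K_*$ be the limit of $K$, and let $H_*>1$ solve $H_*(H_*-1)=r(1+gK_*)$. Put $M=(H-H_*)/(H+H_*-1)$, so that $|M|<1$ is equivalent to $\re H>1/2$. Then
\[
\frac{dM}{d\zeta}=(2H_*-1)\left[-\frac{HM}{r}+\frac{g(K-K_*)H}{(H+H_*-1)^2}\right].
\]
Wherever $\re H\ge1/2$, this implies, along paths,
\begin{equation}\label{eq:M}
\frac{d|M|}{d\zeta}\le(2H_*-1)\left[-\frac{|M|}{2r}+|K-K_*|\right].
\end{equation}
Fix $R>\re\zeta(1)$ such that $|K-K_*|\le1/(4r)$ for $\re\zeta\ge R$ in both channels. Let $\Omega$ be the part of the closed upper half plane where $\re\zeta\le R$, including $-r$. It is compact and simply connected, avoids $0$, and is bounded by two real segments and two arcs.

Call $g$ \emph{good} if $H$ is holomorphic near $\Omega$ and $\re H>1/2$ on $\Omega$. The value $g=0$ is good, since then $H\equiv H_r$. The good set is open by continuous dependence. Steps 2 and 3 show that it is closed.

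\emph{Step 2: a uniform bound.} For good $g$, write $H=|H|e^{-i\psi}$ with $|\psi|<\pi/2$. Along a path,
\[
d\psi=g\,d\theta-r^{-1}(2\re H-1)\,|H|\sin\psi\,d\zeta .
\]
Since $\psi$ starts at $0$, we get
\begin{equation}\label{eq:psi}
0\le\psi\le g\theta .
\end{equation}
Now let $P=e^{i\pi g}(-t)^{2g}H^{-2}$, where $\arg(-t)=-\theta$. It satisfies
\[
\frac{dP}{d\zeta}=\frac2r\,e^{i\pi g}(-t)^{2g}\left(1-\frac1H-\frac r{H^2}\right).
\]
By \eqref{eq:psi}, both $P$ and $e^{i\pi g}(-t)^{2g}$ lie in the sector $|\arg|\le\pi\gamma<\pi/2$. Hence $\re P$ is comparable to $|H|^{-2}$ on $\Omega$, and it increases along paths whenever $|H|$ exceeds a fixed constant. So $\re P$ is bounded away from zero, and $|H|$ is bounded on $\Omega$ uniformly over good $g$.

\emph{Step 3: strictness.} By this bound, at a limit of good values $H$ is still holomorphic near $\Omega$, with $\re H\ge1/2$ on $\Omega$. Suppose that equality holds at some point.
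\begin{itemize}
\item The point is not interior, by the minimum principle and $H_r>1$.
\item It is not on the two closed arcs. There \eqref{eq:M} would make $|M|$ strictly decreasing, so $|M|>1$ slightly earlier on the path.
\item At any other real point, $H(H-1)=-|H|^2$ would be real. By \eqref{eq:H}, $dH/dt$ would be a real multiple of $H$. Minimality along the axis gives $\re(dH/dt)=0$, hence $dH/dt=0$. This contradicts Hopf's lemma: a nonconstant harmonic function has a nonzero normal derivative at a minimum on a smooth boundary.
\end{itemize}
So the limit is good, and therefore $g=\gamma$ is good.

\emph{Step 4: the ends.} Beyond the arcs, \eqref{eq:M} keeps $|M|$ below a constant smaller than $1$. Thus $H$ stays bounded and continues through both channels, with $\re H>1/2$, and \eqref{eq:psi} remains valid. Since $K-K_*$ decays exponentially in $\re\zeta$, so does $M$. This gives the two limits.
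\end{proof}

By Schwarz reflection and Cauchy's formula,
\begin{equation}\label{eq:disp}
H(t)=H_\infty-\int_0^\infty\frac{\varrho(\tau)\,d\tau}{\tau-t},\qquad \varrho(\tau)=-\frac1\pi\im H(\tau+i0)\ge0 .
\end{equation}
We can evaluate three integrals of $\varrho$ exactly. The function $E=\wrf-w_0-t/2$ obeys
\[
4t\wrf\frac{dE}{dt}=\big[2-(1+\epsilon)(t-E)\big]E-\frac{3-\epsilon}{4}t^2 .
\]
So $t\,dE/dt=(\nu+o(1))E+O(t^2)$ as $t\to0^-$. Since $\nu>1$, we have $E=o(t)$, that is, $H=H_0(1-t/2)+o(t)$. Using this in \eqref{eq:disp} with monotone convergence, and also setting $t=-r$, we find
\begin{equation}\label{eq:sum}
m\equiv\int_0^\infty\frac{\varrho\,dt}{t}=H_\infty-H_0=\frac{\sqrt{3\epsilon}-1}{2\epsilon},\qquad
\int_0^\infty\frac{\varrho\,dt}{t^2}=\frac{H_0}{2},\qquad
\int_0^\infty\frac{\varrho\,dt}{t+r}=H_\infty-H_r .
\end{equation}

For $\epsilon=1/3$ we take $H\equiv2$, so $\wrf=(t+2)/4$. For $\epsilon<1/3$ we have $1/2<\nu<1$, and we take instead the Briot--Bouquet solution at $t=0$, which is $\wrf=w_0+t/2+O(t^2)$. In all cases $\wrf$ is real for small negative $t$.

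\subsection{\label{sec:phase}The phase}

\begin{lemma}\label{lem:phase}
As $t\to0$ in $0\le\arg t\le\pi$,
\[
\Delta\equiv\wrf-\wnb=D\,e^{i\pi\vartheta}\,t^\nu\,(1+o(1)),\qquad D>0,
\]
where $\vartheta=0$ for $\epsilon\le1/3$ and $0<\vartheta<0.49$ for $\epsilon>1/3$.
\end{lemma}

\begin{proof}
Divide \eqref{eq:abel} by $4w$ and subtract the equations for the two solutions:
\begin{equation}\label{eq:Delta}
t\frac{d\Delta}{dt}=\left[\frac{1+\epsilon}{4}+\frac{\epsilon(1-t)(t+r)}{4\wnb\wrf}\right]\Delta .
\end{equation}
The bracket is $\nu+O(|t|^\delta)$. So $\Delta/t^\nu$ has a nonzero limit unless $\Delta\equiv0$. For $\epsilon\le1/3$, Lemma~\ref{lem:h} gives $\wnb<w_0<\wrf$ at small positive $t$, so the limit is positive.

For $\epsilon>1/3$, the bracket equals $(1+\epsilon)/4+\epsilon hH$, which is regular on the whole positive axis. As $t\to+\infty$, $\wrf/t$ tends to $1/(2H_\infty)>0$ and $\wnb<0$. Hence $\Delta\ne0$ and $\arg\Delta\to0$. Integrating the imaginary part of $d\log\Delta$ from $\infty$ to $0$ gives
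\begin{equation}\label{eq:theta}
\vartheta=\epsilon\int_0^\infty h\,\varrho\,\frac{dt}{t}.
\end{equation}
This is positive, because $h>0$, $\varrho\ge0$ and $m>0$.

For the upper bound we insert Lemma~\ref{lem:barrier}, noting that $s^2/L=(1-t)^2/[\epsilon t(t+r)]$, and use \eqref{eq:sum}:
\[
\vartheta\le(1-\gamma)\,\epsilon m+\gamma\,\frac{1+\epsilon}{4}+\frac{\gamma^2}{3}J,\qquad
J\equiv\int_0^\infty\frac{(1-t)^2\varrho\,dt}{t^2(t+r)} .
\]
Partial fractions give
\[
J=\frac{H_0}{2r}+m-\frac{(1+r)^2}{r^2}(H_r-H_0).
\]
Since $r<2$ and $H_r\le1+r$,
\[
H_r-H_0=\frac{r(2-r)}{4(H_r+H_0-1)}\ge\frac{r(2-r)}{4+6r},\qquad\text{so}\qquad J\le\frac14+m+\frac{r^2}{4+6r}.
\]
Finally, $m$ increases with $\epsilon$ on $(1/3,1)$, so $m<(\sqrt3-1)/2$. Also $\gamma<1/2$ and $\gamma r\le1/4$. Therefore
\[
\vartheta<\frac{\sqrt3}{4}+\frac{2\sqrt3-1}{48}+\frac1{192}<0.49 .\qedhere
\]
\end{proof}

\subsection{\label{sec:late}Classicalization}

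We now allow any potential \eqref{eq:V} with $\epsilon<1$. In every horizontal strip, $\lambda=O(1/\re\phi)$ and $\lambda_\phi=O((\re\phi)^{-2})$ as $\re\phi\to\infty$. In terms of $Z=z/x$, $\ell=\log(-U)$ and $\xi=e^{-\ell}$, Equations~\eqref{eq:eom} become
\begin{equation}\label{eq:Z}
\frac{dZ}{d\ell}=\mathcal{G}\equiv\frac{(3-\epsilon Z^2)(1+\lambda-Z-2\xi Z)}{2(1+3\xi)\,[1-\epsilon(1+\lambda)Z]},\qquad
\frac{d\phi}{d\ell}=\Phi\equiv\frac{cZ}{2\,[1-\epsilon(1+\lambda)Z]},
\end{equation}
with $x^2=(3-U)/(3-\epsilon Z^2)$. For $\lambda=0$ this is Page's form of the equations \cite{Page}. At $(Z,\lambda,\xi)=(1,0,0)$ we have $\mathcal{G}=0$, $\partial_Z\mathcal{G}=-(\nu+1)$ and $\Phi=\beta/\pi$. The principal branch ends at $\im\ell=-\pi$.

\begin{lemma}\label{lem:late}
There are $U_1$ and $p_1$ with the following properties. For all $U\ge U_1$ and $p>p_1$, the principal branch has an instanton with $\re\phi_0=p$ and real boundary data obeying $b^2V(\chi)=U$. The histories that start at $U=U_1$ with $p>p_1+1$ are classical run-away histories. Along them $\phi_0=\phi_*+O(1/U)$, uniformly in $p$. Moreover, $\re\phi_*$ takes all large values, and $\im\phi_*\to\beta$ as $p\to\infty$.
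\end{lemma}

\begin{proof}
Let $\ell_1=\log U_1$, and let $\phi_0$ range over the half strip $\re\phi_0>p_1$, $|\im\phi_0|<\beta+1$. ``Small'' will mean as small as we wish, if first $\ell_1$ and then $p_1$ are chosen large. Write $\delta Z$ and $\delta\phi$ for derivatives with respect to $\phi_0$ at fixed $\ell$.

\emph{Step 1: early times.} For $\lambda=0$, Section~\ref{sec:nb} gives $Z=1-t/(1+\wnb)<1$ for all real $\ell$, and $Z\to1$ as $\ell\to\infty$. The denominators in \eqref{eq:Z} therefore do not vanish. For general $V$, the functions $Z$ and $\phi-\phi_0$ on $\ell\le\ell_1$ converge to those of this solution as $p\to\infty$, by continuous dependence. By Cauchy's estimates, so do their $\phi_0$-derivatives. Thus $Z-1$, $\delta Z$ and $\delta\phi-1$ are small at $\ell_1$.

\emph{Step 2: late times.} Continue along the real $\ell$ axis and then vertically, with $|\im\ell|\le\pi$. As long as $|\im\phi|<2\beta+2$, the attraction $\partial_Z\mathcal{G}\simeq-(\nu+1)$ keeps $Z-1$ small. Then $\re\phi$ grows linearly, $Z\to1$, and $\int|\lambda_\phi|\,|d\ell|=O(1/p)$. The variational equations are
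\[
\frac{d\,\delta Z}{d\ell}=-(\nu+1+\text{small})\,\delta Z+O(\lambda_\phi)\,\delta\phi,\qquad
\frac{d\,\delta\phi}{d\ell}=O(1)\,\delta Z+O(\lambda_\phi)\,\delta\phi .
\]
The first bounds $\sup|\delta Z|$ and $\int|\delta Z|\,|d\ell|$ by a constant times $|\delta Z(\ell_1)|+\sup|\delta\phi|/p$. With the second, this shows that $\delta Z$ and $\delta\phi-1$ tend to zero as $p\to\infty$, uniformly in $\ell$. The solution is real for real $\phi_0$ and $\ell$, so
\begin{equation}\label{eq:imphi}
\im\phi=\im\phi_0+\frac\beta\pi\im\ell+\text{small}.
\end{equation}
Hence the assumed bound on $\im\phi$ is never reached. The error in \eqref{eq:imphi} tends to zero as $p$ and $\re\ell$ tend to infinity.

\emph{Step 3: real boundary data.} At $\ell=\log U-i\pi$, the map $\phi_0\mapsto\phi$ has derivative close to $1$ on a convex set, so it is injective. By \eqref{eq:imphi}, for each $p$ exactly one value $\im\phi_0=\beta+\text{small}$ makes $\phi=\chi$ real. Then $a^2=U/V(\chi)>0$, and the symmetry $(\eta,a)\to(-\eta,-a)$ lets us take $a=b>0$.

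\emph{Step 4: histories.} The formula for $x^2$ shows that $\re x/\im x$, $\re z/\im z$ and $\hat Z-Z$ are all $O(\im Z)$. Along a history, \eqref{eq:hist} gives $d\chi/d\ell=\Phi(\hat Z)$. Hence
\[
\frac{d\phi_0}{d\ell}=\frac{\Phi(\hat Z)-\Phi(Z)}{\delta\phi}=O(\im Z),\qquad
\frac{dZ}{d\ell}=\mathcal{G}+\delta Z\,\frac{d\phi_0}{d\ell}.
\]
On the boundary $\xi$ and $\lambda$ are real. So $d\im Z/d\ell=-(\nu+1+\text{small})\im Z$, and $\im Z$ decays at least as fast as $1/U$ from its small initial value. Thus $\phi_0$ moves only a small distance, stays in the half strip, and converges at the stated rate. The classicality ratios tend to zero, while $b,\chi\to\infty$. The limit $\re\phi_*$ is continuous in $p$ and close to $p$, so it takes all large values. The statement on $\im\phi_*$ follows from \eqref{eq:imphi}.
\end{proof}

For a single exponential, $\delta\phi=1$ exactly, and so $\im\phi_*=\beta$. At $c=1/3$ this is $3\pi/17=0.5544$, in agreement with the numerical value $|\im\phi_0|=0.5544$ reported in \cite{Lehners}.

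\subsection{\label{sec:action}The Euclidean action}

\paragraph{Single exponential}

For $\lambda=0$ we have $(a^2z)'=-a^2U$ and $(a^2u)'=2a^2$. The on-shell action $4\pi^2\int a(U-3)\,d\eta$ therefore equals $-2\pi^2b^2(3x-z)$, as in \cite{Page}. With \eqref{eq:real}, this gives the exact relation
\begin{equation}\label{eq:ReS}
\re\SE=-6\pi^2b^2\,\frac{1-\epsilon\hat Z}{3-\epsilon\hat Z}\,\re u .
\end{equation}

Let $U\to+\infty$ on the principal branch. Then $\hat Z\to1$ and $\arg t\to\pi$, and
\[
u\simeq i|t|^{1/2},\qquad x\simeq-i(1+w_0)|t|^{-1/2},\qquad U\simeq\frac{(3-\epsilon)(1+w_0)^2}{|t|},
\]
where $\simeq$ means equality up to a factor $1+o(1)$. By \eqref{eq:real}, $\re x=O(\re u)$, so
\[
\im w=\im(xu)\simeq\im x\,\re u .
\]
It follows that $\arg t-\pi=O(\im w)$. Since $t\,dw/dt\to0$, we obtain $\im\wnb(t)\simeq\im\wnb(|t|e^{i\pi})$. On the negative axis $\wrf$ is real, so Lemma~\ref{lem:phase} yields
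\[
\re u=\frac{D\,|t|^{\nu+1/2}}{1+w_0}\,\big[\sin\pi(\nu+\vartheta)+o(1)\big].
\]

Next, $d\log V/d\log t=\epsilon(h+\tfrac12)$ and $\epsilon(\nu+\tfrac12)=\nu-\tfrac12$. Hence
\[
V(\chi)\simeq B\,|V(\phi_0)|\,|t|^{\nu-1/2},\qquad B=\exp\left[\epsilon\int_0^1(\nu-h)\frac{dt}{t}\right].
\]
We insert these results and $b^2=U/V(\chi)$ into \eqref{eq:ReS}, and use $(1-\epsilon)(1+w_0)=1/\nu$:
\begin{equation}\label{eq:limit}
\lim_{U\to\infty}|V(\phi_0)|\re\SE=-12\pi^2\kappa,\qquad \kappa=\frac{D}{2\nu B}\,\sin\pi(\nu+\vartheta).
\end{equation}
Since $\re\SE$ is constant along each history, this proves (a) and (b) for a single exponential.

As a check, at $\epsilon=0$ the solution of \eqref{eq:abel} is $\wnb=1-\sqrt t$. Then $D=B=1$ and $\kappa=1$, which is the Hartle--Hawking value.

\paragraph{General potentials}

Evaluate the conserved quantity $\re\SE$ at a fixed $U_2\ge U_1$. As $p\to\infty$, the functions $Z$, $\phi-\phi_0$ and $V(\phi)/V(\phi_0)$ on the contour up to $U_2$ converge to those of the single exponential. So does $|V(\phi_0)|\re\SE$. By Lemma~\ref{lem:late}, $\log|V(\phi_0)|$ changes by only $O(1/U_2)$ along the rest of the history, uniformly in $p$. Letting first $p\to\infty$ and then $U_2\to\infty$, we obtain \eqref{eq:main} from \eqref{eq:limit}. This completes the proof of (a) and (b).

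\subsection{\label{sec:crit}Two special slopes}

\paragraph{The end of the run-away histories}

Part (c) is known from the phase plane analysis of \cite{Halliwell}. We give a short proof that includes $\epsilon=1$. Let $T$ be Lorentzian proper time, and put $X=a_T$ and $W=a\phi_T/c-X$. In conformal time the equations are
\[
X'=1+X^2-\epsilon(X+W)^2,\qquad W'=2-2XW .
\]
Suppose that $X>0$ for all large $T$. Since $d(a^2W)/dT=2a$, eventually $W>0$. From then on, for $\epsilon\ge1$,
\[
W'\le2,\qquad (W-X)'\ge1+W^2,\qquad W-X<W .
\]
If conformal time were unbounded, $W-X$ would become positive and then blow up. So conformal time is bounded. Then $W$, $X$ and $a$ are bounded, and so is $T$, a contradiction.

\paragraph{The first critical slope}

At $\epsilon=1/3$ the solution is $V=V(\phi_0)\,t^{1/2}$ and $U=6(t-1)/t$, with $V(\phi_0)=-i|V(\phi_0)|$ and $d\eta=a\,dt/[2t^{1/2}(t-1)]$. The negative $t$ axis is an exactly real Lorentzian universe. In the $\eta$ plane it is a half line that runs upward from the singularity $t=\infty$, which lies at $\arg\eta=\pi/4$.

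The search in \cite{HLSY} used contours that follow the real $\eta$ axis and then turn vertically. At exactly $C=\sqrt{16\pi/3}$, such a contour runs into this singularity. This is a plausible reason why the search stopped near $C=4$, but our results do not depend on that interpretation.

\section{Application to string compactifications}

\subsection{The HBSV model}

Following \cite{HLSY}, we integrate $e^{-2\re\SE}$ over the initial field value. By \eqref{eq:main}, the integrand is a double exponential in $\re\phi_*$ whenever $\kappa\ne0$. The integral over the tail converges if $\kappa<0$ and diverges if $\kappa>0$. A prefactor of size $e^{O(\re\phi_*)}$ changes neither conclusion.

In our units the HBSV potential is
\[
V=A_1e^{-\phi}-A_2e^{-2\phi}+A_3e^{-3\phi},
\]
where the three terms come from the positive six-dimensional cosmological constant, the curvature of $S^2$, and the flux. Thus $\epsilon=1/2$ and $\nu=3/2$. For every value of the flux, the theorem gives two results.
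\begin{enumerate}
\item Classical decompactifying histories exist arbitrarily far out on the tail, with $\im\phi_*\to\pi$. They are not absent, as was concluded in \cite{HLSY}.
\item Their coefficient is $\kappa=-\mathcal{A}\cos\pi\vartheta<0$. Their weight is
\[
\exp\left[-\big(24\pi^2|\kappa|/A_1+o(1)\big)\,e^{\re\phi_*}\right],
\]
which is integrable.
\end{enumerate}
So the conclusion of \cite{HLSY} that the far tail does not overwhelm the measure remains true on the principal branch. The reason is the sign of the action.

\subsection{Generalization to other compactifications}

Consider $n$ extra dimensions forming an Einstein manifold of radius $R$, with a positive higher-dimensional cosmological constant. The canonical modulus is $\phi=\sqrt{n(n+2)/2}\,\log R$. The cosmological constant contributes $R^{-n}$ to the potential, while internal curvature and magnetic fluxes contribute higher powers of $1/R$. Hence $\epsilon=n/(n+2)$ and $\nu=(n+1)/2$. For all $n\ge2$ and all fluxes,
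\begin{equation}
\kappa<0\quad\text{for } n\equiv1,2\pmod4,\qquad\qquad \kappa>0\quad\text{for } n\equiv0,3\pmod4 .
\end{equation}
For $n=1$ the leading coefficient vanishes. For $2\le n\le7$ these signs agree with the computations of \cite{CDHIJ}.

We note two further consequences.
\begin{itemize}
\item The condition $C\gtrsim4$ is not sufficient for stabilization. For $n=3$ the slope is $C\simeq5.49$, yet the weight of the tail diverges.
\item For $N$ fields with $V=\sum_ie^{-c\phi_i}$, a case raised in \cite{HLSY}, the solutions with equal fields are those of a single exponential with slope $c/\sqrt N$. They include classical run-away histories as soon as $N>c^2/2$, and their weights are unbounded for all $N>3c^2/2$.
\end{itemize}

\section{Discussion}

We have constructed the classical run-away histories of the no-boundary wave function and found how the sign of their action depends on the slope.
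\begin{description}
\item[Sections~\ref{sec:nb}--\ref{sec:phase}:] The instanton differs from a real solution by a term $De^{i\pi\vartheta}t^\nu$. For $\epsilon>1/3$, a positive spectral representation and three sum rules give $0<\vartheta<1/2$.
\item[Sections~\ref{sec:late}--\ref{sec:crit}:] The instantons classicalize for all $C<4\sqrt\pi$. The exponent of their weight is proportional to $\sin\pi(\nu+\vartheta)$. It first changes sign at $C=\sqrt{16\pi/3}$, and does so infinitely often.
\end{description}

These are statements about saddle points in minisuperspace, which is also the setting of \cite{HLSY}. We have not determined which saddles lie on the integration cycle of the full path integral. Nor have we treated the other branches of \cite{Page}, inhomogeneous perturbations, or universes that recollapse. The sign of $\kappa$ changes in each interval $(C_{2k},C_{2k+1})$, but we have not shown that it changes only once there.

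For a single exponential, the suppression is tied to the allowability criterion of Kontsevich, Segal and Witten \cite{KSW}. That criterion requires $\re(a\,d\eta)>0$ along the contour. Since $b^2u=2\int a\,d\eta$, Equation~\eqref{eq:ReS} shows that it fails at late times whenever $\kappa<0$. An analogous observation for pure gravity appears in \cite{CDHIJ}. At such slopes the run-away histories are excluded if the criterion is imposed, and exponentially suppressed if it is not.

\begin{thebibliography}{99}
\bibitem{HH} J.~B.~Hartle and S.~W.~Hawking, Phys.\ Rev.\ D \textbf{28}, 2960 (1983).
\bibitem{HHH} J.~B.~Hartle, S.~W.~Hawking and T.~Hertog, \emph{The classical universes of the no-boundary quantum state}, arXiv:0803.1663.
\bibitem{HLSY} D.~Hwang, B.-H.~Lee, H.~Sahlmann and D.~Yeom, \emph{The no-boundary measure in string theory: Applications to moduli stabilization, flux compactification, and cosmic landscape}, arXiv:1203.0112.
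\bibitem{HBSV} J.~J.~Halliwell, Nucl.\ Phys.\ B \textbf{266}, 228 (1986); J.~J.~Blanco-Pillado, D.~Schwartz-Perlov and A.~Vilenkin, \emph{Quantum tunneling in flux compactifications}, arXiv:0904.3106.
\bibitem{GHM} L.~J.~Garay, J.~J.~Halliwell and G.~A.~Mena Marug\'an, Phys.\ Rev.\ D \textbf{43}, 2572 (1991).
\bibitem{Page} D.~N.~Page, \emph{Quantum cosmology}, arXiv:hep-th/0610121.
\bibitem{JLM} C.~Jonas, J.-L.~Lehners and V.~Meyer, \emph{Revisiting the no-boundary proposal with a scalar field}, arXiv:2112.07986.
\bibitem{Lehners} J.-L.~Lehners, \emph{Classical inflationary and ekpyrotic universes in the no-boundary wavefunction}, arXiv:1502.00629.
\bibitem{Lyons} G.~W.~Lyons, Phys.\ Rev.\ D \textbf{46}, 1546 (1992).
\bibitem{slow} J.~Maldacena, \emph{Comments on the no boundary wavefunction and slow roll inflation}, arXiv:2403.10510; O.~Janssen, \emph{KSW criterion in large field models}, arXiv:2406.08422.
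\bibitem{CDHIJ} J.~Cotler, P.~Dhivakar, W.~Harvey, V.~Ivo and K.~Jensen, \emph{Runaways in the no-boundary wavefunction}, arXiv:2610.23743.
\bibitem{KKR} B.~Kleihaus, J.~Kunz and E.~Radu, \emph{New AdS solitons and brane worlds with compact extra-dimensions}, arXiv:1006.3290.
\bibitem{holo} J.~Maldacena, \emph{Einstein gravity from conformal gravity}, arXiv:1105.5632; T.~Hertog and J.~Hartle, \emph{Holographic no-boundary measure}, arXiv:1111.6090.
\bibitem{Hille} E.~Hille, \emph{Ordinary Differential Equations in the Complex Domain} (Wiley, 1976), Chapter 11.
\bibitem{Halliwell} J.~J.~Halliwell, Phys.\ Lett.\ B \textbf{185}, 341 (1987).
\bibitem{KSW} M.~Kontsevich and G.~Segal, arXiv:2105.10161; E.~Witten, arXiv:2111.06514.
\end{thebibliography}

\end{document}
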